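# Crystallographic quaternionic reflection groups of rank at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible crystallographic groups generated by affine reflections of $\mathbb H^n$ for all $n\ge3$. Up to isomorphism there are 54 infinite series with imprimitive linear part, one series whose linear parts are symmetric groups, and 24 exceptional groups. The series are separated by determining all systems of imprimitivity of their linear parts. Three of the exceptional groups do not split over their translations.

## 1. Introduction

In 1934 Coxeter [4] classified the discrete groups generated by reflections of a real Euclidean space. Over the complex numbers the finite groups are due to Shephard and Todd [11], and the infinite groups to Popov [10], who thereby solved a problem of Borel and Vinberg. Over the quaternions the finite groups were found by Cohen [2]. His tables were recently corrected by Waldron [15] and Taylor [12], and the corrected list has been formally verified [13].

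To our knowledge the crystallographic quaternionic groups have been classified only in rank one, where they give the generalised Kummer surfaces studied by Fujiki [5, 6]. In higher rank they give quotients of complex tori by symplectic reflection groups.

The main result of this paper is Theorem 7.3, the classification in every rank $n\ge3$. There are 61, 66, 57, 57, 56 and 56 irreducible groups for $n=3,\dots,8$, and 55 for each $n\ge9$. They are listed in Table 2, at the end of the paper. We do not enumerate the groups of rank two (see Remark 7.4).

We follow the plan of [12]. An imprimitive group is labelled using a system of imprimitivity, and conjugacy between labelled groups is decided by testing all possible systems against the reflections. The labels are those of Cohen's groups $G_n(K,H)$, with $K$ replaced by a crystallographic group. Fujiki [5] and Menet [9] apply a similar construction to powers of a K3 surface. For primitive groups we use Popov's method of intersecting the lattice with the root lines.

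## 2. Notation

Let $\mathbb S^3$ be the group of quaternions of norm 1. Its subgroups $\mathcal C_m$, $\mathcal D_m$ and $\mathcal T$ are the cyclic, binary dihedral and binary tetrahedral groups of orders $m$, $4m$ and 24. Put $\omega=e^{2\pi i/3}$ and $\varpi=\frac12(-1+i+j+k)$.

The subrings of $\mathbb H$ spanned by $\mathcal D_2$, $\mathcal T$ and $\mathcal D_3$ are the Lipschitz order $\mathfrak L$, the Hurwitz order $\mathfrak H$ and an order $\mathfrak E$ in $(-1,-3)_{\mathbb Q}$. The last two are maximal and their one-sided ideals are principal [14]. The ideal $\mathfrak P=(1+i)\mathfrak H$ is two-sided. It has index 2 in $\mathfrak L$, and $\mathfrak P^2=2\mathfrak H$ and $\mathfrak H/\mathfrak P=\mathbb F_4$.

A *lattice* in a real vector space will always have full rank.

**Lemma 2.1.** *Let $\mathfrak O$ be $\mathbb Z$, $\mathbb Z[i]$, $\mathbb Z[\omega]$, $\mathbb Z[\frac12(1+\sqrt{-7})]$, $\mathfrak H$ or $\mathfrak E$. Any two lattices in $\mathbb H$ that are right $\mathfrak O$-modules are related by a real linear automorphism commuting with right multiplication by $\mathfrak O$.*

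*Proof.* Both modules are free, of the same rank. ∎

Let $V=\mathbb H^n$ be the left space of row vectors, with $(u\mid v)=\sum u_h\bar v_h$. Maps act on the right. A *reflection* is an element $s\in \mathrm U_n(\mathbb H)$ of finite order whose fixed space is a hyperplane. Its *root line* is $V(1-s)$. An *affine reflection* is a map $x\mapsto xs+b$ with $b$ in the root line of $s$.

A *crystallographic reflection group* of rank $n$ is a discrete cocompact group $\Gamma$ of motions of $V$ generated by affine reflections. By Bieberbach's theorems its linear part $G$ is finite and its translations form a lattice $\Lambda$. Moreover, two such groups are isomorphic if and only if they are conjugate by a real affine map, in which case we call them *equivalent*.

We call $\Gamma$ *irreducible* or *imprimitive* when $G$ has that property over $\mathbb H$. Every $\Gamma$ is a direct product of irreducible groups. It *splits* if the stabiliser of some point maps onto $G$.

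A system of imprimitivity of an irreducible reflection group consists of $n$ mutually orthogonal lines [2]. We write $\mathrm{ST}(m)$ for the Shephard–Todd group $G_m$ acting on $V$, and $W(F_4)$ for $\mathrm{ST}(28)$.

**Theorem 2.2** ([11], [2], [13, Theorem 2.1]). *A finite irreducible reflection group of rank $n\ge3$ is either imprimitive or conjugate in $\mathrm U_n(\mathbb H)$ to exactly one of the following primitive groups:*

*(i) $W(A_n)$ with $n\ge4$, or $\mathrm{ST}(m)$ with $23\le m\le37$;*

*(ii) $W(Q)$, $W(R)$ of rank 3, $W(S_1)$, $W(S_2)$, $W(S_3)$, $W(T)$ of rank 4, or $W(U)$ of rank 5.*

The groups in (ii) are *proper*, that is, not conjugate to groups of complex matrices.

## 3. The groups of rank one

Let $\mathcal A$ be the group of maps $x\mapsto x\xi+b$ of $\mathbb H$, where $\xi\in\mathbb S^3$ and $b\in\mathbb H$. An element with $\xi\ne1$ has a unique fixed point, and we call it a *rotation*.

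In this section $\widetilde K\subset\mathcal A$ is a crystallographic group with linear part $K\ne1$ and translation lattice $M$. The next lemma is known from the theory of Kummer surfaces [5, 6]. We prove it because we need the generators.

**Lemma 3.1.** *Up to equivalence, $\widetilde K$ is one of the ten groups of Table 1. Here $\mathcal D_2^*$ is generated by the translations in $\mathfrak H$ and*
$$a:x\mapsto xi,\qquad b:x\mapsto xj+\tfrac12(1-j),$$
*and $\mathcal T^*$ is generated by $\mathcal D_2^*$ and $c:x\mapsto x\varpi+\frac12$.*

*Proof.* Traces are integers, so the elements of $K$ have order 1, 2, 3, 4 or 6. Thus $K$ is $\mathcal C_2$, $\mathcal C_3$, $\mathcal C_4$, $\mathcal C_6$, $\mathcal D_2$, $\mathcal D_3$ or $\mathcal T$.

Unless $K=\mathcal D_2$, Lemma 2.1 determines $M$. If $K=\mathcal D_2$ we may suppose that $M\mathfrak H=\mathfrak H$. Then $M\supseteq M\mathfrak P=\mathfrak P$ and $M/\mathfrak P$ is a non-zero subgroup of $\mathbb F_4$. After left multiplication by a power of $\varpi$, $M$ is $\mathfrak L$ or $\mathfrak H$.

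Given $K$ and $M$, the groups correspond, up to change of origin, to the elements of $H^1(K,\mathbb H/M)$. Rotations have fixed points, so every class vanishes on cyclic subgroups. Hence $\widetilde K$ splits when the Sylow subgroups of $K$ are cyclic.

Let $K=\mathcal D_2$, and choose the origin so that $\widetilde K$ contains $a:x\mapsto xi$ and $b:x\mapsto xj+t$. The relations $a^2=b^2=(ab)^2$ hold modulo $M$ if and only if $t(1+j)$ and $t(1+k)$ lie in $M$. A further change of origin alters $t$ by $v(1-j)$, where $v(1-i)\in M$.

If $M=\mathfrak L$, then $t\equiv0$ or $t\equiv\varpi$, and $v=\frac12(1+i)$ removes the second case. If $M=\mathfrak H$, the cohomology group is $\mathfrak P^{-1}/\mathfrak H$. Left multiplication by $\varpi$ permutes its three non-zero elements transitively, and $t=\frac12(1-j)$ is one of them.

For $K=\mathcal T$, restriction to $\mathcal D_2$ is injective on cohomology, so there is at most one non-split group. It exists because $c^3=1$, $c^{-1}ac=b$ and $c^{-1}bc\equiv ab$ modulo $\mathfrak H$. ∎

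**Definition 3.2.** Let $\widetilde K'$ be the derived group of $\widetilde K$. A pair $(\widetilde K,\widetilde H)$ with $\widetilde K'\le\widetilde H\le\widetilde K$ is *admissible* if $\widetilde H=\widetilde K'$ or $\widetilde H$ contains a rotation. Two pairs are *equivalent* if they are conjugate by a real affine map of $\mathbb H$.

**Table 1.** The groups of rank one and the numbers of admissible pairs.

| $\widetilde K$ | $\widetilde K/\widetilde K'$ | pairs |
|---|---|---|
| $\mathbb Z^4\rtimes\mathcal C_2$ | $\mathcal C_2\times\mathcal C_2^4$ | 6 |
| $\mathbb Z[\omega]^2\rtimes\mathcal C_3$ | $\mathcal C_3\times\mathcal C_3^2$ | 4 |
| $\mathbb Z[i]^2\rtimes\mathcal C_4$ | $\mathcal C_4\times\mathcal C_2^2$ | 9 |
| $\mathbb Z[\omega]^2\rtimes\mathcal C_6$ | $\mathcal C_6$ | 4 |
| $\mathfrak L\rtimes\mathcal D_2$ | $\mathcal C_2^2\times\mathcal C_2$ | 8 |
| $\mathfrak H\rtimes\mathcal D_2$ | $\mathcal C_2^2\times\mathcal C_2^2$ | 10 |
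| $\mathcal D_2^*$ | $\mathcal C_4\times\mathcal C_4$ | 6 |
| $\mathfrak E\rtimes\mathcal D_3$ | $\mathcal C_4$ | 3 |
| $\mathfrak H\rtimes\mathcal T$ | $\mathcal C_3$ | 2 |
| $\mathcal T^*$ | $\mathcal C_3$ | 2 |

**Theorem 3.3.** *The ten groups are inequivalent, and there are exactly 54 equivalence classes of admissible pairs, distributed as in Table 1.*

*Proof.* Write $A=\widetilde K/\widetilde K'$ additively, let $N$ be the image of $M$ in $A$, and put $B=\widetilde H/\widetilde K'$. The Schur multiplier of $K$ is trivial, so $N=M/\sum_{\xi\in K}M(1-\xi)$.

If $K$ is abelian, the pair is admissible if and only if $B=0$ or $B\not\subseteq N$. Otherwise $\widetilde K'$ contains a rotation and every $B$ is allowed.

We need the orbits of the affine normaliser of $\widetilde K$ on these subgroups. The normaliser preserves $N$. It contains the translation by $v$ whenever $v(1-\xi)\in M$ for all $\xi\in K$. On an element $g\in A$ represented by a map with linear part $\xi$, this translation acts by
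$$g\mapsto g+v(1-\xi).\tag{3.1}$$

*Case 1: $K$ is $\mathcal C_6$, $\mathcal D_3$ or $\mathcal T$.* Here $N=0$ and $A$ is cyclic, so each subgroup is an orbit.

*Case 2: $K=\mathcal C_m$ with $m=2,3,4$.* Here $A=\mathbb Z/m\oplus N$, and $N$ is $\mathbb F_2^4$, $\mathbb F_3^2$ or $\mathbb F_2^2$. The automorphisms of the module $M$ induce all of $\mathrm{GL}(N)$. Put $N_0=B\cap N$.

If $B$ maps onto $\mathbb Z/m$, then (3.1) moves it to $\langle(1,0)\rangle+N_0$, and the only invariant is $\dim N_0$. This gives 5, 3 and 3 orbits respectively.

For $m=4$ there are also the subgroups $\langle(2,x)\rangle+N_0$. Their invariants are $\dim N_0$ and whether $x\in N_0$, the latter being equivalent to $2A\subseteq B$. This gives five more orbits. With $B=0$ the totals are 6, 4 and 9.

*Case 3: $\widetilde K=\mathfrak L\rtimes\mathcal D_2$.* Here $A=\overline{\mathcal D}\oplus N$, where $\overline{\mathcal D}=\mathcal D_2/\{\pm1\}=\langle q,q'\rangle$ and $N=\mathfrak L/\mathfrak P=\langle x\rangle$.

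The subgroups of $\widetilde K$ isomorphic to $\mathcal D_2$ are the stabilisers of the points $v\in\mathfrak L\cup(\varpi+\mathfrak L)$. For these points $v(1-\xi)\in\mathfrak P$. So all these subgroups have image $\overline{\mathcal D}$, which is therefore invariant.

The map $y\mapsto\varpi^{-1}y\varpi$ normalises $\widetilde K$ and permutes the involutions of $\overline{\mathcal D}$ cyclically. Hence the orbits are represented by
$$0,\quad N,\quad\langle q\rangle,\quad\langle q+x\rangle,\quad\overline{\mathcal D},\quad\langle q,x\rangle,\quad\langle q+x,q'\rangle,\quad A.$$

*Case 4: $\widetilde K=\mathfrak H\rtimes\mathcal D_2$.* Now $N=\mathbb F_4$. The map $\xi\mapsto(1+i)^{-1}(1-\xi)\bmod\mathfrak P$ identifies $\overline{\mathcal D}$ with $\mathbb F_4$, so that $A=\mathbb F_4^2$.

The maps (3.1), for $v\in\mathfrak P^{-1}$, are $(q,x)\mapsto(q,x+uq)$ with $u\in\mathbb F_4$. Thus the images of the subgroups isomorphic to $\mathcal D_2$ are the four $\mathbb F_4$-lines other than $N$. It follows that the normaliser permutes the five $\mathbb F_4$-lines.

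Left multiplication by $\varpi$ is trivial on $\overline{\mathcal D}$ and a non-trivial scalar on $N$. Right multiplication by $\varpi$ is a non-trivial scalar on each summand. So the normaliser induces at least the stabiliser of $N$ in $\mathrm{GL}_2(4)$. Besides $0$ and $A$, the orbits are therefore as follows.

- Order 2: two orbits, according to whether $B\subseteq N$.
- Order 8: two orbits, according to whether the unique $\mathbb F_4$-line in $B$ is $N$.
- Order 4, with $B$ an $\mathbb F_4$-line: two orbits, according to whether $B=N$.
- Order 4, with $B$ not an $\mathbb F_4$-line: two orbits, according to whether $B\cap N=0$.

For the last item, $\mathrm{GL}_2(4)$ is transitive on such subgroups, and the stabiliser $\mathrm{GL}_2(2)$ has orbits of lengths 3 and 2 on the five lines. The total is 10.

*Case 5: $\widetilde K=\mathcal D_2^*$.* Again $N=\mathbb F_4$. The elements $b^2a^{-2}$ and $(ab)^2a^{-2}$ are the translations by $\pm1$ and $\pm\frac12(1-i-j+k)$. Their images $2b-2a$ and $2b$ generate $N$, so $A\simeq\mathcal C_4\times\mathcal C_4$.

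The maps (3.1) are transitive on each non-trivial coset of $N$, and $c$ permutes the three cosets cyclically. So the normaliser is transitive on the elements of order 4, and hence on the subgroups of each isomorphism type. There are six types.

Finally, the ten groups are distinguished by $K$, by $A$ and by whether they split. ∎

## 4. The imprimitive groups

From now on $n\ge3$.

**Definition 4.1.** For $\widetilde K'\le\widetilde H\le\widetilde K$, let $G_n(\widetilde K,\widetilde H)$ consist of the elements $(k_1,\dots,k_n)\sigma$ of $\widetilde K\wr\mathrm{Sym}(n)$ such that $k_1\cdots k_n\in\widetilde H$.

This group acts on $V$. Its linear part is Cohen's group $G_n(K,H)$, where $H$ is the linear part of $\widetilde H$.

**Theorem 4.2.** *If $(\widetilde K,\widetilde H)$ is admissible, then $G_n(\widetilde K,\widetilde H)$ is an irreducible imprimitive crystallographic reflection group. Every such group of rank $n\ge3$ is equivalent to one of these.*

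*Proof.* The affine reflections in $\mathcal A\wr\mathrm{Sym}(n)$ are of two kinds. The first kind acts as a rotation on one coordinate and fixes the others. The second kind, written $t_{pq}(k)$ with $k\in\mathcal A$, replaces $(x_p,x_q)$ by $(x_qk^{-1},x_pk)$.

The $t_{pq}(k)$ with $k\in\widetilde K$ generate a group containing $\mathrm{Sym}(n)$ and the elements $(k,k^{-1},1,\dots,1)$. The commutator of $(k,k^{-1},1,\dots)$ and $(l,1,l^{-1},\dots)$ is $([k,l],1,\dots,1)$. So this group is $G_n(\widetilde K,\widetilde K')$.

If $\widetilde H$ contains a rotation, then it is generated by its rotations, because its translations form a proper subgroup. Thus $G_n(\widetilde K,\widetilde H)$ is generated by reflections for every admissible pair. It is crystallographic because $\widetilde K/\widetilde K'$ is finite, and irreducible because $K\ne1$.

Conversely, let $\Gamma$ be irreducible and imprimitive. Taking a system of imprimitivity as coordinate axes gives $\Gamma\subset\mathcal A\wr\mathrm{Sym}(n)$. The pairs $\{p,q\}$ for which some $t_{pq}(k)$ lies in $\Gamma$ form a connected graph. Conjugating by an element of $\mathcal A^n$, we can make $k=1$ along a spanning tree. Then $\mathrm{Sym}(n)\subset\Gamma$.

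The set $\widetilde K=\{k\mid t_{pq}(k)\in\Gamma\}$ is now independent of $p$ and $q$, and is closed under inversion. The conjugate of $t_{12}(k)$ by $t_{23}(l)$ is $t_{13}(kl)$, so $\widetilde K$ is a group. If $(h,1,\dots,1)\in\Gamma$, then conjugating $t_{12}(1)$ by it shows that $h\in\widetilde K$.

Let $\widetilde H$ be generated by $\widetilde K'$ and the rotations $h$ arising in this way. Since $\Gamma$ is generated by reflections, $\Gamma=G_n(\widetilde K,\widetilde H)$. The group $\widetilde K$ is discrete and cocompact because $\Gamma$ is, and $K\ne1$ by irreducibility. The pair is admissible by construction. ∎

## 5. The primitive groups

Let $\Gamma$ have primitive linear part $G$. The real traces of the elements of $G$ are integers. Each of $\mathrm{ST}(23)$, $\mathrm{ST}(27)$, $\mathrm{ST}(30)$, $W(R)$ and $W(T)$ contains two reflections of order 2 whose product has order 5 [1, 2, 8]. That product has irrational trace, so these five groups do not occur.

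We use the following observation repeatedly. If $n$ affine reflections have linearly independent roots, then they have a common fixed point. Standard facts about the complex groups are taken from [8] and [10, Table 1].

### 5.1. The groups $W(F_4)$, $\mathrm{ST}(25)$, $\mathrm{ST}(26)$ and $\mathrm{ST}(32)$

**Theorem 5.1.** *Up to equivalence there is one crystallographic reflection group with linear part $\mathrm{ST}(25)$, one with linear part $\mathrm{ST}(32)$, and three for each of $\mathrm{ST}(26)$ and $W(F_4)$. All of them split.*

*Proof.* The group $G$ is generated by reflections $s_1,\dots,s_n$ whose diagram is a path, and every reflection is conjugate to a power of some $s_h$. Scale the roots so that
$$r_h(1-s_{h+1})=r_{h+1},\qquad r_{h+1}(1-s_h)=c_hr_h.$$
The orders of the $s_h$ and the constants $c_h$ are these.

- For $\mathrm{ST}(25)$ and $\mathrm{ST}(32)$ all orders are 3, and the $c_h$ are units of $\mathbb Z[\omega]$.
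- For $\mathrm{ST}(26)$ the orders are $2,3,3$. Here $c_1=1-\omega$ and $c_2$ is a unit.
- For $W(F_4)$ all orders are 2, and $(c_1,c_2,c_3)=(1,2,1)$.

The linear parts of the reflections of $\Gamma$ generate $G$, and they are closed under conjugation and non-trivial powers. In $\mathrm{ST}(26)$ and $W(F_4)$ each of the two orbits of root lines gives only a proper subgroup. Hence every $s_h$ lifts to a reflection of $\Gamma$, and we may suppose that $\Gamma=\Lambda\rtimes G$.

Write $\Lambda\cap\mathbb Hr_h=M_hr_h$. The sum $\bigoplus M_hr_h$ is $G$-invariant, so it contains the intersection of $\Lambda$ with every root line. Since $\Gamma$ is generated by reflections, this sum is $\Lambda$.

The conditions for invariance are $M_h\subseteq M_{h+1}$, $M_{h+1}c_h\subseteq M_h$, and $M_h\omega=M_h$ when $s_h$ has order 3. Conversely, any lattices $M_h$ satisfying these conditions give a crystallographic reflection group.

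For $\mathrm{ST}(25)$ and $\mathrm{ST}(32)$ the $M_h$ are all equal, and Lemma 2.1 gives a single group.

For $\mathrm{ST}(26)$ we have $M_2(1-\omega)\subseteq M_1\subseteq M_2=M_3$. Up to automorphisms of $M_2\simeq\mathbb Z[\omega]^2$, the only invariant is $|M_2:M_1|=3^m$, where $0\le m\le2$. The root lines of the reflections of order 2 meet $\Lambda$ in subgroups generating a sublattice of index $9^m$. So the three groups are inequivalent.

For $W(F_4)$ we have $2M_3\subseteq M_1=M_2\subseteq M_3=M_4$, with invariant $|M_3:M_1|=2^m$, where $0\le m\le4$. The two orbits of root lines give sublattices of indices $4^m$ and $4^{4-m}$. The diagram symmetry is induced by an orthogonal map and interchanges $m$ and $4-m$. This leaves exactly three groups. ∎

### 5.2. Mirror functions

In each remaining group the reflections have order 2 and form one conjugacy class, and two of them have product of order 3. We record the further facts that we need about the proper groups. They are found in [2, Tables II and III], [1, §7] and [3].

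**(Q)** $W(Q)=\{\pm1\}\times U_3(3)$, acting through the rational character of degree 6. Its reflections are the elements $-z$, where $z$ runs through the 63 involutions of $U_3(3)$. Its maximal parabolic subgroups are $G(3,3,2)$ and $G(4,2,2)$.

**(S)** The groups $W(S_1)\subset W(S_2)\subset W(S_3)$ have orders $2^83^3$, $2^{10}3^4$ and $2^{13}3^45$. Up to permuting coordinates, the 180 root lines of $W(S_3)$ are spanned by
$$(1+i,0,0,0),\qquad(1,\xi,0,0),\qquad(1+i)^{-1}(1,\xi,\eta,\zeta),$$
where $\xi,\eta,\zeta\in\mathcal D_2$, and $\xi\eta\zeta=\pm1$ in the last case.

The 24 real lines are those of $W(F_4)$, and the 60 complex lines are those of $\mathrm{ST}(31)$. The lines of $W(S_2)$ are the real lines and the 48 images of $\mathbb H(1,i,j,k)$ under signed permutations. The lines of $W(S_1)$ are those of $W(D_4)$ and the 24 images of $\mathbb H(1,i,j,k)$ under $W(D_4)$. The group $W(S_1)$ is generated by four reflections.

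**(U)** $W(U)=\{\pm1\}\times U_5(2)$, acting through the rational character of degree 10. The stabiliser of a root is $W(S_1)$.

All these groups preserve lattices. In (S) the displayed vectors have norm 2 and inner products in $\mathfrak H$, so their $\mathfrak H$-span is invariant. In (Q) and (U) the Schur index is at most 2 by the Brauer–Speiser theorem, so the real representation $V$ is defined over $\mathbb Q$.

Let $\Phi$ be the $G$-orbit of a root with $(r\mid r)=2$, chosen to be complex when $G$ is complex. The reflection with root $r\in\Phi$ is $xs_r=x-(x\mid r)r$. Let $\mathfrak O$ be the ring generated by the inner products of elements of $\Phi$.

Two roots of norm 2 with inner product $\pm1$ lie in the same orbit. So for each $r\in\Phi$ there is $r'\in\Phi$ with $(r\mid r')=-1$. In particular, if $r$ and $\lambda r$ are in $\Phi$, then $\lambda\in\mathfrak O$.

If $\Lambda$ is an invariant lattice, then $M=\{m\in\mathbb H\mid mr\in\Lambda\}$ is a lattice, and it is independent of $r\in\Phi$. It is a right $\mathfrak O$-module, because $mr(1-s_{r'})=m(r\mid r')r'$. Thus $\mathfrak O$ is an order.

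**Definition 5.2.** Let $M\subset\mathbb H$ be a lattice that is a right $\mathfrak O$-module. A *mirror function* is a map $\beta:\Phi\to\mathbb H/M$ such that
$$\beta(\lambda r)=\beta(r)\bar\lambda,\qquad\beta(r's_r)=\beta(r')-\beta(r)(r\mid r')\tag{5.1}$$
whenever $r,r',\lambda r\in\Phi$. It is *trivial* if there is $v\in V$ with $\beta(r)=(v\mid r)+M$ for all $r$. Let $\Gamma(M,\beta)$ be generated by the affine reflections $x\mapsto xs_r+br$ with $r\in\Phi$ and $b\in\beta(r)$.

**Lemma 5.3.** *The crystallographic reflection groups with linear part $G$ are the groups $\Gamma(M,\beta)$. Such a group splits if and only if $\beta$ is trivial, and a change of origin adds an arbitrary trivial function to $\beta$.*

*Proof.* The map $x\mapsto xs_r+br$ has mirror $(x\mid r)=b$. It carries the mirror $(x\mid r')=b'$ to the mirror $(x\mid r's_r)=b'-b(r\mid r')$.

In a given $\Gamma$, every $s_r$ lifts to a reflection, and the corresponding values of $b$ form a coset of $M$. So $\Gamma=\Gamma(M,\beta)$, and (5.1) expresses the invariance of the set of mirrors.

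Conversely, $\Gamma(M,\beta)$ permutes its given mirrors. Its translations therefore lie in the lattice $\{v\mid(v\mid\Phi)\subseteq M\}$. They include $Mr$ for all $r\in\Phi$, so the group is crystallographic. If $mr$ is one of its translations, then choosing $(r\mid r')=-1$ gives $m\in M$. So the group has no reflections other than the given ones. The last two assertions follow. ∎

**Lemma 5.4.** *The ring $\mathfrak O$ is one of the rings of Lemma 2.1. It is $\mathbb Z[i]$ for $\mathrm{ST}(31)$, $\mathfrak E$ for $W(Q)$, and $\mathfrak H$ for the groups in* (S) *and* (U).

*Proof.* For the complex groups see [10, Table 1].

In $W(S_1)$ the root $(1-i)^{-1}(1,i,j,k)$ has inner products $1$, $\frac12(-1+i-j-k)$ and $j$ with $(1,-1,0,0)$, $(0,1,-1,0)$ and $(0,0,1,-1)$. So these four roots lie in one orbit, and $\mathfrak O\supseteq\mathfrak H$. As $\mathfrak H$ is maximal, equality holds for $W(S_1)$ and for the three groups containing it.

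An involution of $U_3(3)$ lies in a four-group. So the stabiliser of a root of $W(Q)$ contains two commuting reflections, and hence is $G(4,2,2)$, of order 16. Each root line therefore contains $12096/(63\cdot16)=12$ elements of $\Phi$. Thus $\mathfrak O$ contains a group of units of order 12. This group preserves $M$, so it is conjugate to $\mathcal D_3$. After rescaling $\Phi$ we have $\mathfrak O=\mathfrak E$. ∎

Let $f$ be a real linear automorphism of $\mathbb H$ commuting with right multiplication by $\mathfrak O$. It extends to $V$ by $mr\mapsto f(m)r$. This is well defined because, over $\mathbb R\mathfrak O$, every root is a linear combination of a fixed basis of roots. The extension commutes with $G$ and carries $\Gamma(M,\beta)$ to $\Gamma(fM,f\beta)$.

By Lemmas 2.1 and 5.4 we may therefore fix $M$. In particular, there is exactly one split group for each $G$.

Three consequences of (5.1) and Lemma 5.3 will be used.

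**(a)** By a change of origin, $\beta$ can be made to vanish on any $n$ linearly independent roots.

**(b)** If the reflections with roots in $\Sigma\subseteq\Phi$ generate $G$, then $\beta$ is determined by its restriction to $\Sigma$.

**(c)** If $\beta$ vanishes on the roots of a set of reflections generating $G_1$, then $\beta$ is $G_1$-invariant. If moreover $rg=\lambda r$ with $g\in G_1$, then $\beta(r)(1-\bar\lambda)=0$.

**Theorem 5.5.** *For each of $W(A_n)$, $W(E_6)$, $W(E_7)$, $W(E_8)$, $\mathrm{ST}(24)$, $\mathrm{ST}(29)$, $\mathrm{ST}(33)$, $\mathrm{ST}(34)$, $W(S_1)$, $W(S_2)$ and $W(U)$, every mirror function is trivial. For each of $\mathrm{ST}(31)$, $W(Q)$ and $W(S_3)$ there is at most one non-split group, up to equivalence.*

*Proof.* If $G$ is generated by $n$ reflections, then (a) and (b) show that $\beta$ is trivial. This covers $W(S_1)$ and the complex groups other than $\mathrm{ST}(31)$.

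It also covers $W(U)$. Let $W(S_1)$ be the stabiliser of the root $r$, and adjoin a reflection whose root is neither proportional nor orthogonal to $r$. The resulting group is irreducible of rank 5, and it is proper because $W(S_1)$ is. It is primitive, since the stabiliser of a vector in $G_5(K,H)$ is a product of a monomial group and symmetric groups [1, §3.2]. By Theorem 2.2 it is $W(U)$.

For $W(S_2)$, arrange that $\beta$ vanishes on the simple roots of $W(F_4)$. This subgroup is transitive on the other 48 root lines, so the stabiliser of $\mathbb H(1,i,j,k)$ in it has order $1152/48=24$. The stabiliser acts faithfully on that line, because a real matrix fixing $(1,i,j,k)$ is the identity. It therefore induces scalars of orders 2 and 3. By (c), the value of $\beta$ at a root on that line is killed by 2 and by 3. So this value is 0, and $\beta=0$ by (b).

For each of the last three groups we now choose a subgroup $G_1$ and a root $r_0$ with the following properties:

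- $\beta$ can be normalised to vanish on the roots of $G_1$;
- $G=\langle G_1,s_{r_0}\rangle$;
- $r_0g=\lambda r_0$ for some $g\in G_1$, with $\lambda^2=-1$.

For $\mathrm{ST}(31)$ take $G_1=W(F_4)$, and for $W(S_3)$ take $G_1=W(S_2)$. The normalisation is possible by the previous paragraph. In both cases take $r_0\in\mathbb H(1,i,0,0)$. The group $\langle G_1,s_{r_0}\rangle$ is primitive and strictly contains $G_1$, so it equals $G$ by Theorem 2.2 and a comparison of orders. For $g$ take the signed permutation $(x_1,x_2,x_3,x_4)\mapsto(x_2,-x_1,x_3,x_4)$.

For $W(Q)$ take $G_1=\{\pm1\}\times L_2(7)$, where $L_2(7)$ is a maximal subgroup of $U_3(3)$. The character of degree 6 restricts to the sum of the two characters of degree 3, so $G_1$ is $\mathrm{ST}(24)$ and is generated by three reflections.

Let $g\in L_2(7)$ have order 4. As an element of $\mathrm{SU}_3(3)$ it is diagonal in some orthonormal basis, so it commutes with an involution $z\ne g^2$. The centraliser of $g$ in $L_2(7)$ is $\langle g\rangle$, so $z\notin L_2(7)$. Let $r_0$ be a root of $-z$. Then $g$ preserves $\mathbb Hr_0$. The reflections $-z$ and $-g^2$ are distinct and commute, so $r_0g^2=-r_0$. This gives the three properties.

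By (b) and (c), a normalised $\beta$ is determined by $\beta(r_0)$, which lies in
$$Y=\{b\in\mathbb H/M\mid b(1-\bar\lambda)=0\}.$$
This group has order 4.

In each case $M$ has an $\mathfrak O$-automorphism $f$ with $f^2+f+1=0$. For $M=\mathfrak H$ or $\mathfrak E$ use left multiplication by a unit of order 3, and for $M=\mathbb Z[i]^2$ use an integer matrix of order 3. Such an $f$ permutes the three non-zero elements of $Y$ transitively. So all non-zero normalised mirror functions give equivalent groups. ∎

### 5.3. The non-split groups

**Theorem 5.6.** *Each of $W(S_3)$, $\mathrm{ST}(31)$ and $W(Q)$ is the linear part of a non-split crystallographic reflection group.*

*Proof.* **The group $W(S_3)$.** Put $L=\mathfrak H\Phi$. Then $\overline L=L/\mathfrak PL$ is a hermitian space of dimension 4 over $\mathbb F_4$.

The subgroup $W(A_2)\times W(A_2)$ of $W(F_4)$ provides roots $u_1,\dots,u_4\in\Phi$ whose Gram matrix has two diagonal blocks $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. Its determinant is odd, so $\overline L$ is non-degenerate. Choose an orthonormal basis of $\overline L$.

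Roots map to non-zero isotropic vectors, and reflections act as unitary transvections. The kernel of the action of $W(S_3)$ on $\overline L$ is a 2-group. Since $|\mathrm{SU}_4(2)|=2^63^45$, the image has index a power of 2 in $\mathrm{SU}_4(2)$. The maximal subgroups of that group have indices 27, 36, 40 and 45 [3], so the image is all of it. Hence $\Phi$ maps onto the set of non-zero isotropic vectors.

Define $h(x)=x_1x_2x_3x_4$ on $\overline L$. Then $h(\lambda x)=\lambda h(x)$. We claim that
$$h(x+y)=h(x)+h(y)\quad\text{if $x$, $y$ are isotropic and $(x\mid y)=1$.}\tag{5.2}$$

A non-zero isotropic vector has two or four non-zero coordinates. If $x$ and $y$ both have two, their supports meet and all three terms vanish.

Otherwise, by symmetry and a diagonal unitary change of basis, we may take $y=(1,1,1,1)$. Write $\mathbb F_4=\{0,1,\theta,\theta^2\}$. Up to permuting coordinates and interchanging $\theta$ and $\theta^2$, the vector $x$ is
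$$(\theta,\theta^2,0,0),\qquad(1,1,\theta,\theta^2)\qquad\text{or}\qquad(\theta,\theta,\theta,\theta^2).$$
The corresponding values of $(h(x),h(x+y))$ are $(0,1)$, $(1,0)$ and $(\theta^2,\theta)$. This proves (5.2).

Identify the right $\mathfrak H$-module $\mathfrak P^{-1}/\mathfrak H$ with $\mathbb F_4$, and put $\beta(r)=\overline{h(r)}$. The first equation of (5.1) is clear. The second is immediate if $(r'\mid r)\in\mathfrak P$. Otherwise it is (5.2), applied to the images of $(r'\mid r)r$ and $r'$. So $\beta$ is a mirror function for $M=\mathfrak H$.

If $\beta$ were trivial, then $h$ would agree with a linear function on all isotropic vectors. But $h$ vanishes on the vectors with two non-zero coordinates, which span $\overline L$, whereas $h(1,1,1,1)=1$. Thus $\Gamma(\mathfrak H,\beta)$ does not split.

**The group $\mathrm{ST}(31)$.** Normalise this $\beta$ as in the proof of Theorem 5.5. It then vanishes on the roots of $W(F_4)$, and $\beta(r_0)\ne0=2\beta(r_0)$ for the root $r_0\in\mathbb H(1,i,0,0)$.

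The reflections of $\Gamma(\mathfrak H,\beta)$ with linear part in $\mathrm{ST}(31)$ generate a crystallographic group. Suppose that it splits. Then there is $v\in V$ with $\beta(r)=(v\mid r)+\mathfrak H$ for $r=u_1,\dots,u_4,r_0$. The inverse of the Gram matrix of the $u_h$ has entries in $\frac13\mathbb Z$, so $3r_0\in\sum\mathfrak Hu_h$. Hence $3\beta(r_0)=0$, a contradiction.

**The group $W(Q)$.** Put $L=\mathfrak E\Phi$. Since $\mathfrak E/2\mathfrak E\simeq M_2(\mathbb F_2)$, we have $\frac12L/L\simeq X\oplus X$ for an $\mathbb F_2G$-module $X$ of dimension 6. The kernel of the action is a 2-group, so $U_3(3)$ acts faithfully. Therefore $X$ is the natural module of $U_3(3)\subset\mathrm{Sp}_6(2)$ [3, 7].

We use the classical action on quadratic forms. The quadratic forms on $X$ that polarise to the symplectic form make up an affine space over $X^*\simeq X$. Choose one of them as origin, so that $g\in G$ acts by $y\mapsto yg+\gamma(g)$. Note that $\gamma(-1)=0$.

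Each $g$ fixes a form. Indeed, for any form $q$, the function $x\mapsto q(xg)+q(x)$ is linear and vanishes on the fixed space of $g$. So it equals $\varphi(xg)+\varphi(x)$ for some linear $\varphi$, and $q+\varphi$ is fixed.

On the other hand, $G$ fixes no form. The order of $U_3(3)$ is divisible by $27\cdot7$, whereas the orders $40320$ and $51840$ of $\mathrm O_6^{\pm}(2)$ are not.

Regard $X$ as the first summand of $\frac12L/L$. The formula $y\mapsto yg+\gamma(g)$ then defines an action of $G$ on the torus $V/L$. Let $\Gamma_0$ be the crystallographic group of all lifts to $V$.

Every reflection of $G$ fixes a point of the torus, and so lifts to an affine reflection in $\Gamma_0$. A point of the torus fixed by $G$ would be fixed by $-1$, and so would lie in $\frac12L/L$. Its first component would give an invariant quadratic form. Hence there is no such point. The reflections in $\Gamma_0$ therefore generate a non-split crystallographic group with linear part $W(Q)$. ∎

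**Remark 5.7.** A non-split complex group with linear part $\mathrm{ST}(31)$ already occurs in Popov's list [10].

## 6. Systems of imprimitivity

The label $(\widetilde K,\widetilde H)$ in Theorem 4.2 depends on the choice of a system of imprimitivity. As in [12, §6], we find all systems by testing a candidate against the reflections. The two exceptions below are already known over $\mathbb C$ [8].

**Lemma 6.1.** *Let $n\ge3$ and $K\ne1$. If $G_n(K,H)$ has a system of imprimitivity other than the coordinate axes, then $H=1$ and $(n,|K|)$ is $(3,3)$ or $(4,2)$.*

*Proof.* Let $e=(x_1,\dots,x_n)$ be a unit vector spanning a component of such a system, and suppose that $e$ is not on a coordinate axis. Each reflection is monomial with respect to this system. Hence $|(e\mid r)|^2\in\{0,\frac12,1\}$ for every unit root $r$. Applying this to the reflections that interchange two axes gives
$$|x_p-x_q\xi|^2\in\{0,1,2\}\qquad(p\ne q,\ \xi\in K).$$

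If $x_q=0$ and $x_p\ne0$, then $|x_p|=1$, contrary to the choice of $e$. So no coordinate is zero. Since $n\ge3$, it follows that $|x_p|^2+|x_q|^2<1$. Thus the value 2 does not occur.

The elements of $K$ sum to zero, so the average of $|x_p-x_q\xi|^2$ over $K$ is $|x_p|^2+|x_q|^2$. This is less than 1. So the value 0 occurs, necessarily for exactly one $\xi$. Consequently all $|x_p|^2$ equal $1/n$, and
$$\frac2n=1-\frac1{|K|}.$$
The solutions are $(n,|K|)=(3,3)$ and $(4,2)$.

If $H\ne1$, the first basis vector is a root. Then $1/n\in\{0,\frac12,1\}$, which is impossible. ∎

## 7. Conjugacy

**Lemma 7.1.** *Suppose that a real linear map $g$ conjugates a finite group $G\subset\mathrm U_n(\mathbb H)$ to a group $G'\subset\mathrm U_n(\mathbb H)$. Then $g=zh$, where $z$ commutes with $G$ and $h\in\mathrm U_n(\mathbb H)$.*

*Proof.* The space $V$ is a module for $\mathbb H\otimes_{\mathbb R}\mathbb R[G]$ in two ways, directly and through $G'$. The map $g$ is an isomorphism between their restrictions to $\mathbb R[G]$.

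The tensor product of $\mathbb H$ with a simple real algebra is simple. So these modules are determined by their restrictions, and there is an $\mathbb H$-linear $h$ inducing the same isomorphism $G\to G'$ as $g$. We may replace $h$ by the unitary factor of its polar decomposition. ∎

**Theorem 7.2.** *For $n\ge3$ and admissible pairs, $G_n(\widetilde K_1,\widetilde H_1)$ and $G_n(\widetilde K_2,\widetilde H_2)$ are equivalent if and only if the pairs are equivalent.*

*Proof.* An equivalence of pairs, applied to every coordinate, is an equivalence of groups.

Conversely, let $f$ be a real affine map conjugating the first group to the second, and write its linear part as $zh$ by Lemma 7.1. The two linear parts are conjugate by $h$, so they have the same number of systems of imprimitivity.

Suppose that they have more than one. By Lemma 6.1, $H_1=H_2=1$, and $K_1$ and $K_2$ are both $\mathcal C_3$ (if $n=3$) or both $\mathcal C_2$ (if $n=4$). By Theorem 3.3 there is only one class of admissible pairs with these linear parts.

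Now suppose that the system is unique. Then $h$ permutes the coordinate axes. Each axis is the common fixed space of the reflections that involve only the other coordinates, so $z$ preserves each axis.

After composing with a permutation we may therefore write $f=(f_1,\dots,f_n)$, where the $f_p$ are real affine maps of $\mathbb H$. Comparing the reflections $t_{12}(k)$ in the two groups gives $\widetilde K_2=f_1^{-1}\widetilde K_1f_2$. This set contains the identity, so $f_2\in\widetilde K_1f_1$ and $\widetilde K_2=f_1^{-1}\widetilde K_1f_1$. Comparing the elements that act only on the first coordinate gives $\widetilde H_2=f_1^{-1}\widetilde H_1f_1$. ∎

**Theorem 7.3.** *Every irreducible crystallographic quaternionic reflection group of rank $n\ge3$ is isomorphic to exactly one of the groups in Table 2, and all these groups exist. Their number is*

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | $\ge9$ |
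|---|---|---|---|---|---|---|---|
| groups | 61 | 66 | 57 | 57 | 56 | 56 | 55 |

*Proof.* By Lemma 7.1, isomorphic groups have linear parts that are conjugate in $\mathrm U_n(\mathbb H)$. The imprimitive groups are given by Theorems 3.3, 4.2 and 7.2. The primitive groups are given by Theorems 2.2, 5.1, 5.5 and 5.6, together with the fact that a split group is not equivalent to a non-split one. ∎

**Remark 7.4.** The hypothesis $n\ge3$ is used in two places in the imprimitive case. In rank two the set $\widetilde K$ in the proof of Theorem 4.2 need not be a group. Also Lemma 6.1 fails: there are rank two groups with infinitely many systems of imprimitivity [12, 16]. The enumeration in rank two remains open.

**Table 2.** The irreducible crystallographic quaternionic reflection groups of rank $n\ge3$.

| linear part | rank | number | description |
|---|---|---|---|
| $G_n(K,H)$ | $n\ge3$ | 54 | $G_n(\widetilde K,\widetilde H)$, Table 1 |
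| $W(A_n)$ | $n\ge4$ | 1 | split |
| $\mathrm{ST}(24)$, $\mathrm{ST}(25)$ | 3 | 1 each | split |
| $\mathrm{ST}(26)$ | 3 | 3 | split, Theorem 5.1 |
| $W(Q)$ | 3 | 2 | one split, one non-split |
| $W(F_4)$ | 4 | 3 | split, Theorem 5.1 |
| $\mathrm{ST}(29)$, $\mathrm{ST}(32)$, $W(S_1)$, $W(S_2)$ | 4 | 1 each | split |
| $\mathrm{ST}(31)$, $W(S_3)$ | 4 | 2 each | one split, one non-split |
| $\mathrm{ST}(33)$, $W(U)$ | 5 | 1 each | split |
| $\mathrm{ST}(34)$, $W(E_6)$ | 6 | 1 each | split |
| $W(E_7)$ | 7 | 1 | split |
| $W(E_8)$ | 8 | 1 | split |
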